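\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gen}{gen}

\begin{document}

\title[Common stabilizations in large genus]{An improved bound on common stabilizations of Heegaard splittings of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\eps>0$ there is a constant $C_\eps$ such that two Heegaard splittings of genera $p \geq q$ of a closed orientable 3-manifold of Heegaard genus $g$ have a common stabilization of genus at most $(\frac98+\eps)p + C_\eps g$. This improves Johnson's bound $\frac32p+2q-1$ as soon as $p/g$ exceeds an absolute constant.
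\end{abstract}

\maketitle

Let $M$ be a closed, connected, orientable 3-manifold. A \textit{Heegaard splitting} $(\Sigma,H^-,H^+)$ presents $M$ as the union of two handlebodies that meet exactly in their common boundary $\Sigma$. The smallest genus of such a surface is the \textit{Heegaard genus} $g(M)$. Isotopies of splittings will be required to respect the order of the two handlebodies. An upper bound for this relation also holds for the coarser one that ignores the order.

A \textit{stabilization} of a splitting is its connected sum with a splitting of $S^3$. By the theorem of Reidemeister~\cite{reid} and Singer~\cite{sing}, two splittings of $M$, of genera $p\geq q$ say, have a common stabilization. The problem is to determine how large its genus must be. Rubinstein and Scharlemann~\cite{rs} gave a linear bound for non-Haken manifolds, and Johnson~\cite{upper} gave the bound $\frac32p+2q-1$ for all $M$.

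In the other direction, Hass, Thompson and Thurston~\cite{htt} found examples with $p=q$ that require genus $p+q$. Related examples are due to Bachman~\cite{bach}, Johnson~\cite{lower} and Takao~\cite{takao1}. It is conjectured that $p+q$ always suffices~\cite{takao2}. For strongly irreducible splittings of large genus in graph manifolds, Derby-Talbot~\cite{dt} showed that far less is needed. We prove a uniform bound for all splittings of large genus in all manifolds.

\begin{Thm}
\label{mainthm}
For every $\eps>0$ there is a constant $C_\eps$, depending only on $\eps$, such that any two Heegaard splittings of genera $p\geq q$ of a closed, connected, orientable 3-manifold $M$ have a common stabilization of genus at most
\[
\left(\tfrac98+\eps\right)p+C_\eps\, g(M).
\]
\end{Thm}

Note that $g(M)\leq q$. With $\eps=\frac18$, the bound is below Johnson's whenever $p\geq 4C_\eps g(M)>0$. It is at most the conjectured $p+q$ whenever $q\geq\frac14p+C_\eps g(M)$. The examples in~\cite{htt} show that the second term cannot be made sublinear. The constant $C_\eps$ is large and we do not compute it, so nothing is gained when $p$ is a small multiple of $g(M)$. We do not settle the conjecture in general, nor whether $\frac98$ can be replaced by $1$.

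The idea is to convert a Morse function for a splitting of genus $p$ into one of small genus, one piece of $M$ at a time. Converting a piece removes the handles inside it, but costs one handle for certain minima on its frontier. We cut $M$ into small pieces with only about $2p$ minima between them. When a random fraction $\theta$ of the pieces has been converted, the genus is then at most about
\[
p-\theta p+2\theta(1-\theta)p\leq \tfrac98p .
\]

Sections~\ref{morsesect} and~\ref{decsect} describe the conversion. In Section~\ref{wallsect} we position one splitting with respect to a sweep-out of the other. This uses the labeling argument of~\cite{rs}, and the result is modeled on the essential flat surfaces of~\cite{upper}, although no result of that paper is used. Section~\ref{annsect} contains two lemmas on compression bodies, in the spirit of Scharlemann and Schultens~\cite{jsj} and Schultens~\cite{formula}. The two splittings may cross in an unbounded number of parallel curves. In Section~\ref{fibersect} we collect these in a Seifert fibered submanifold, and in Section~\ref{troughsect} we count the minima on its boundary. Section~\ref{linsect} deduces a crude linear bound, valid also for manifolds with boundary. In Section~\ref{mainsect} we apply it to the pieces and prove Theorem~\ref{mainthm}.

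\section{Morse functions}
\label{morsesect}

Throughout, $N$ is a compact, connected, orientable 3-manifold with no spheres in its boundary, and the constants implied by $O(\cdot)$ are absolute. Handlebodies and products count as compression bodies. We only consider splittings of $N$ whose lower side is a handlebody, and Morse functions that are locally constant on $\partial N$ and increase outwards there.

For a Morse function $h$ and $X\subset N$, let $\eta_h(X)$ be the number of critical points of index one in $X$ minus the number of index zero. Amalgamation turns $h$ into a splitting of genus $\gen(h)=1+\eta_h(N)$, unique up to isotopy. Along a generic path of functions this splitting changes only by stabilization and destabilization; see~\cite{stable}. We write $h\sim_k h'$ if the two splittings have a common stabilization of genus at most $k$. A splitting has only one stabilization of each genus, so $\sim_k$ is transitive.

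We will use the following standard facts.
\begin{itemize}
\item A Heegaard surface can be isotoped to meet each member of a family of disjoint essential spheres and disks in one circle~\cite{haken}. Thus two splittings can be decomposed along the same spheres and disks, and common stabilizations of the summands can be added up.
\item Two splittings of the same genus of $S^3$, of $S^1\times S^2$ or of a product are isotopic~\cite{wald, product}. By the previous item, so are two splittings of the same genus of any compression body. The same holds for lens spaces in genus at least two~\cite{bo}.
\item Cutting a compression body along a two-sided incompressible surface produces manifolds homeomorphic to compression bodies.
\end{itemize}

Let $U\subset N$ be a compact submanifold whose frontier is a closed surface $S$ in the interior of $N$. Let $\rho$ and $h$ be Morse functions with no critical points on $S$, whose restrictions to $S$ are Morse. Write $c(h,S)$ for the number of critical points of $h|_S$. Such a point is \textit{negative} if $h$ decreases there in the direction leaving $U$. Let $\mu_h(U)$ be the number of negative local minima.

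Fix a thin collar $S\times[-1,1]$, with $S\times\{-1\}\subset U$, and a large constant $b$. Off the collar, define $[\rho,h]_U$ to be $\rho-b$ in $U$ and $h+b$ outside $U$. Set it equal to zero on $S$, interpolate linearly along the intervals of the collar, and smooth. Thus $U$ is a sublevel set of $[\rho,h]_U$.

\begin{Lem}
\label{gluelem}
We have
\begin{gather}
\gen [\rho,h]_U\leq 1+\eta_\rho(U)+\eta_h(N\setminus U)+\mu_h(U)+c(\rho,S), \label{glueeq}\\
-c(h,S)-1\leq\eta_h(U)\leq \gen(h)+c(h,S). \label{etaeq}
\end{gather}
The splitting of $[h,h]_U$ is obtained from that of $h$ by stabilizing at most $c(h,S)$ times.
\end{Lem}

\begin{proof}
The function increases along the intervals of the collar, so new critical points appear only at the two ends, over negative points. At the outer end the function has a maximum along the interval, so a negative point of $h|_S$ of index $i$ gives a critical point of index $i+1$. At the inner end a negative point of $\rho|_S$ of index $i$ gives one of index $i$. This proves~(\ref{glueeq}).

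When $\rho=h$, we reach this function from $h$ by gradually raising a step across the collar, and one pair of critical points is born at each negative point. This proves the last statement. On each component of $U$, the function $[h,h]_U$ has non-negative genus, which gives the first inequality in~(\ref{etaeq}). The second is the first applied to the complement of $U$.
\end{proof}

\begin{Lem}
\label{replem}
Suppose $h$ and $h'$ agree outside a connected submanifold $Z$ and near its frontier $S$. If the restrictions of $[h,h]_Z$ and $[h',h']_Z$ to $Z$ are related by $\sim_k$, then $h\sim_l h'$ with $l=\gen(h)+c(h,S)+k$. If $Z$ is a compression body, then $h\sim_l h'$ with $l=\max(\gen(h),\gen(h'))+c(h,S)$.
\end{Lem}

\begin{proof}
The functions $[h,h]_Z$ and $[h',h']_Z$ agree outside the sublevel set $Z$, and stabilizing the splitting of $Z$ stabilizes the amalgamation. If $Z$ is a compression body, one of its two splittings is a stabilization of the other. Now apply Lemma~\ref{gluelem}.
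\end{proof}

\section{Decompositions}
\label{decsect}

\begin{Def}
A \textit{decomposition} $\mW$ of $N$ is a finite union of compact connected surfaces in the interior of $N$, called \textit{faces}, none a disk or a sphere. They meet only along their boundary circles, called \textit{junctions}. Each junction has a neighborhood $S^1\times D^2$ in which $\mW$ is the product of $S^1$ with two, three or four radii. The closures of the complementary components, called \textit{pieces}, must not be adjacent to themselves. The \textit{complexity} of $\mW$ is the sum of $1+|\chi(\Phi)|$ over its faces $\Phi$.

A Morse function is \textit{tame} if it has no critical point on $\mW$, is Morse on each face, and is an affine function of the $D^2$ coordinate near each junction. Its \textit{size} is the sum of its genus, the complexity of $\mW$, and the number of critical points on the faces.
\end{Def}

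Some of our functions will be constant on certain faces, and merely regular and rotationally symmetric near the junctions. A small isotopy makes such a function tame, adding $O(1+|\chi(\Phi)|)$ critical points to each face $\Phi$. We do this without comment. Critical circles are always perturbed to pairs of critical points.

Let $\rho$ and $h$ be tame. If $U$ is a union of pieces, we define $[\rho,h]_U$ using a very thin regular neighborhood of $U$. Rounding its corners adds $O(1)$ critical circles at each junction. If $Z$ is another piece, then $[\rho,h]_U$ and $[\rho,h]_{U\cup Z}$ agree outside a somewhat thicker neighborhood of $Z$. The frontier of this neighborhood consists of copies of the faces of $Z$, on which the functions equal $\rho$ or $h$ up to a constant, and of annuli near the junctions, on each of which they have $O(1)$ critical circles. So Lemma~\ref{replem} applies, with $c(\cdot,S)$ bounded by a constant times the complexity of the faces of $Z$ and the number of critical points of $\rho$ and $h$ on them. We call this step \textit{converting} $Z$.

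Two decompositions into compression bodies are \textit{$k$-related} if they are joined by a sequence of decompositions into compression bodies, each of complexity at most $k$, in which consecutive terms are isotopic or one contains the other.

\begin{Lem}
\label{tamelem}
A decomposition of complexity $k$, whose pieces have total Heegaard genus $\gamma$, has a tame function of size $O(k+\gamma)$. If $h$ and $h'$ are tame of size at most $s$ for two $s$-related decompositions into compression bodies, then $h\sim_{O(s)}h'$.
\end{Lem}

\begin{proof}
Define a function near the junctions, then on the faces with $O(k)$ critical points, and extend it without critical points to a neighborhood of $\mW$. Glue in a function of minimal genus on each piece, as in Lemma~\ref{gluelem}. This proves the first statement. If the pieces are compression bodies then $\gamma$ is at most the total genus of their boundaries.

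For the second statement, suppose first that the two decompositions are equal. Convert the pieces one at a time. By Lemma~\ref{gluelem} each $[h',h]_U$ has genus $O(s)$, so Lemma~\ref{replem} gives $h\sim_{O(s)}h'$. In general, choose a tame function of size $O(s)$ for each term of the sequence. A function that is tame for a decomposition is tame for any decomposition it contains, so the first case applies to consecutive terms.
\end{proof}

\begin{Lem}
\label{fliplem}
Suppose two decompositions into compression bodies, of complexity at most $k$, agree outside a Seifert fibered submanifold $Y$ that is a union of pieces of each. If their faces in $Y$ are unions of regular fibers, then they are $O(k)$-related.
\end{Lem}

\begin{proof}
The pieces in $Y$ are solid tori and thickened tori. So each decomposition cuts the base into annuli and disks with at most one cone point. A triangulation of the base, with the cone points among its vertices, determines a decomposition of $Y$ by thickening the vertices and edges. Each given decomposition is $O(k)$-related to one of this kind, with $O(k)$ vertices.

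After adding vertices and applying an isotopy, we may assume that the two triangulations have the same vertex set. By~\cite{hatcher}, two triangulations of a compact surface with the same vertices are related by diagonal flips. The decompositions before and after a flip have a common refinement of complexity $O(k)$.
\end{proof}

\section{Walls}
\label{wallsect}

Fix two splittings of $N$, of genera $p$ and $q$. We no longer assume $p\geq q$. In view of Section~\ref{morsesect}, we assume from here through Section~\ref{troughsect} that $N$ is irreducible with incompressible boundary, that it is not $S^3$ or a lens space, and that neither splitting is stabilized.

By~\cite{thin} (see also~\cite{notes}), the splitting of genus $p$ is the amalgamation of a strongly irreducible generalized splitting $\mT$. This consists of incompressible \textit{thin} surfaces, which cut $N$ into \textit{blocks}, and a strongly irreducible \textit{thick} surface in each block. The thick surface has genus at least two and divides its block into a lower and an upper compression body, neither a product. An essential curve bounding a disk in one of these is a \textit{meridian}. Strong irreducibility says that every lower meridian meets every upper meridian. By incompressibility and the no-nesting lemma~\cite[Lemma~2.2]{local}, an essential curve in $\mT$ that bounds an embedded disk transverse to $\mT$ is a meridian.

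For a compression body $H$, put $\eta(H)=-\chi(H,\partial_-H)$. These numbers add up to $p-1$ over the lower compression bodies, and to at most $p-1$ over the upper ones. A Morse function is \textit{carried} by $\mT$ if it is constant on each component of $\mT$, and its critical points have index zero or one in the lower compression bodies and index two or three in the upper ones. Every such function determines the original splitting. Let $\mS$ be the corresponding structure for the splitting of genus $q$.

\begin{Lem}
\label{flatlem}
Let $f$ be carried by $\mS$. Then $\mT$ can be isotoped so that $f|_\mT$ is Morse and no regular level curve is a meridian. The critical values of $f$ and $f|_\mT$ can be taken distinct, except that each thick surface may have one pair of saddles in the same component of a level set. The boundary curves of a regular neighborhood $Q$ of that component are essential in $\mT$.
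\end{Lem}

We call $Q$ a \textit{double saddle}. It plays the role of the flipped square in~\cite{upper}.

\begin{proof}
Put the thin surfaces in general position. Sweep out each block by copies $T_y$ of its thick surface, running from the lower spine to the upper spine. Label $y$ \textit{down} or \textit{up} if some regular level curve of $f|_{T_y}$ is a lower or an upper meridian. These are open conditions, and no $y$ has both labels because distinct level curves are disjoint. Small circles around the edges of the spines give the label down at the start and the label up at the end.

If some generic $y$ has no label, use $T_y$. Otherwise some non-generic $y$ has different labels on its two sides. It has no label itself, and we use it. The only event that changes the isotopy classes of the essential level curves is the passage of two saddles through one component of a level set. So its neighborhood $Q$ contains a lower and an upper meridian, and it is a four-punctured sphere or a twice-punctured torus.

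Suppose a curve of $\partial Q$ bounds a disk in $T_y$, and add this disk to $Q$. The result cannot be a pair of pants, in which the meridians could be made disjoint. If it is a punctured torus then, since it contains a meridian and $T_y$ is not a torus, its boundary is a meridian. But this boundary is a regular level curve, a contradiction. Finally, a small perturbation that keeps paired saddles level separates all other critical values.
\end{proof}

\begin{Lem}
\label{walllem}
After an isotopy, $\mS$ extends to a finite family $\mF$ of disjoint closed connected surfaces of positive genus, called \emph{walls}, which is transverse to $\mT$ and has the following properties.
\begin{enumerate}
\item The walls cut each compression body of $\mS$ into compression bodies, called \emph{regions}, whose positive boundaries face the thick wall.
\item No curve of $\mF\cap\mT$ bounds a disk in $\mT$ or a disk transverse to $\mT$.
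\item In each region, $\mT$ consists of annuli and at most one other component, which is a pair of pants or a double saddle.
\item A wall that is not thick has no compressing disk disjoint from $\mT$.
\item The regions adjacent to thick walls are cut by $\mT$ into compression bodies.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose $f$ carried by $\mS$ with the fewest critical points, and apply Lemma~\ref{flatlem}. Call a level curve \textit{trivial} if it bounds a disk in $\mT$. A non-trivial level curve bounds no disk transverse to $\mT$.

We first reposition the thick surfaces of $\mS$. In a block of $\mS$, consider the levels between the last critical point of index one and the first of index two. A trivial curve that is essential in such a level is a meridian for $\mS$, by the no-nesting lemma. Label the level down or up accordingly. The first levels have a lower meridian disjoint from $\mT$, so they are not labeled up. Likewise the last are not labeled down. The curves just below and just above a single critical point of $f|_\mT$ can be made disjoint, and a double saddle involves no trivial curve. So the label cannot pass directly from down to up, and some regular level has no label. Take it as the thick surface.

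Let $\mF$ consist of $\mS$ and the components of one regular level between each two consecutive critical values of $f$ and $f|_\mT$. Here and below we discard spheres. They bound balls and contain only trivial curves. Then (1) holds.

Suppose there is a trivial curve, and let $D\subset\mT$ be an innermost disk. It lies in a region $E$. If $\partial D$ bounds a disk $D'$ in its wall, push $D'$ across the ball in $E$ bounded by $D\cup D'$. This removes only trivial curves. Otherwise $\partial D$ lies in $\partial_+E$, which is not thick, and we compress this wall along $D$. That cuts $E$ along a disk and attaches a 2-handle to the negative boundary of the next region, so (1) is preserved.

In the end exactly the non-trivial curves remain, which gives (2). Each component of $\mT\setminus\mF$ is an original component with disks attached along its trivial boundary curves. Those that are not annuli are original pairs of pants or double saddles, and none of these has been moved across a wall. This gives (3).

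Next, perform the following moves for as long as possible. If a region $E$ contains a compressing disk for $\partial_+E$ that misses $\mT$, and $\partial_+E$ is not thick, compress it. If $\partial_+E$ is thick and the region $E'$ on its other side is a product, first declare the far side of $E'$ to be the thick wall, and then compress. Properties (1)--(3) are preserved, and the process stops.

Suppose (4) fails. A disk in a wall whose boundary misses $\mT$ is disjoint from $\mT$, by (2). So an innermost disk argument gives a compressing disk $D$, disjoint from $\mT$, for a wall that is not thick, such that the interior of $D$ meets only thick walls. As no move is available, $D$ lies in the union $E\cup E'$ of the two regions at a thick wall, say with $\partial D\subset\partial_-E'$. If $E'$ were not a product, the thick wall would be weakly reducible~\cite{cg}. So $E'$ is a product, and an innermost essential curve of $D$ on the thick wall gives a disk in $E$. Then the second move is available, a contradiction.

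Annuli and pairs of pants are incompressible by (2), so (5) needs proof only for a region $E$ containing a double saddle. Its two saddles give boundary compressions toward the thick wall. These survive the operations above, since that wall was never compressed. They turn the double saddle into incompressible annuli, which cut $E$ into compression bodies. Undoing a boundary compression attaches a 1-handle to the complementary manifolds, so (5) follows.
\end{proof}

Order the regions so that each comes after those directly below it, with the two regions at each thick wall consecutive. Adding them one at a time, but adding each such pair together, gives
\[
\emptyset=M_0\subset M_1\subset\dots\subset M_n=N.
\]
From now on, \textit{level $i$} means the frontier of $M_i$. It is a union of walls that are not thick. It is a level set of some function carried by $\mS$, so its total genus is at most $q$.

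\section{Surfaces in compression bodies}
\label{annsect}

\begin{Lem}
\label{hierlem}
Let $S$ be a two-sided incompressible surface without disk components, properly embedded in a compression body $H$. There is a Morse function on $H$, with bottom level $\partial_-H$, top level $\partial_+H$ and only critical points of index zero and one, that has $O(1+|\chi(S')|)$ critical points on each component $S'$ of $S$. It has none on a spanning annulus. It has one minimum and one saddle on an annulus with both ends in $\partial_+H$, and one maximum and one saddle on an annulus with both ends in $\partial_-H$.
\end{Lem}

\begin{proof}
Boundary compress $S$ toward $\partial_+H$ for as long as possible. Extend the resulting disk components to a system of disks that cuts $H$ into balls and a collar of $\partial_-H$. By an outermost arc argument, the system can be made disjoint from the other components. These then lie in the collar, where each is a vertical annulus or is parallel into $\partial_-H$.

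Rebuild $H$ from the collar and the balls, using 1-handles whose cocores are the disks. The corresponding function can be chosen with one minimum on each disk, no critical point on the vertical annuli, and one maximum and no minimum on each bounded component parallel into $\partial_-H$. On a closed component it is a perturbed constant. Now undo each boundary compression by adding a collar to $\partial_+H$ in which $S$ has one saddle. A component $S'$ undergoes $O(1+|\chi(S')|)$ boundary compressions. An annulus undergoes one if both its ends are in $\partial_+H$, and none otherwise.
\end{proof}

\begin{Lem}
\label{countlem}
Let $\mA$ consist of $a$ disjoint incompressible annuli in a compression body $H$, with boundary in $\partial_+H$. Suppose that each annulus has a solid torus component of $H\setminus\mA$ on at most one side. If $t$ of these solid tori are adjacent to only one annulus, then $a\leq4\eta(H)+t$. All but at most $\eta(H)+1$ of those $t$ solid tori are products between their annulus and $\partial_+H$.
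\end{Lem}

\begin{proof}
Let $X_j$ be the components of $H$ cut along $\mA$, and put $\partial_-X_j=X_j\cap\partial_-H$. Since $H_2(H,\partial_-H)=0$, the Mayer--Vietoris sequence shows that $H_2(X_j,\partial_-X_j)=0$ and that $H_1(\mA)$ injects into $\bigoplus H_1(X_j,\partial_-X_j)$. The numbers $\eta_j=-\chi(X_j,\partial_-X_j)$ are therefore non-negative, and their sum is $\eta(H)$. The $j$th summand has rank $\eta_j$ if $\partial_-X_j\neq\emptyset$, and rank $\eta_j+1$ otherwise. This is at most $2\eta_j$ unless $X_j$ is a solid torus. So if there are $s$ solid tori then $a\leq2\eta(H)+s$. Also $2s\leq a+t$, and the inequality follows.

Consider the annuli that cut off the non-product solid tori. This family has a boundary compressing disk, which cannot lie in one of those solid tori. Boundary compressing along it gives a disk that splits one of them off $H$ and misses the others. What remains of $H$ is a ball or a compression body with $\eta$ smaller by one. The last statement follows by induction.
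\end{proof}

\section{The fibered part}
\label{fibersect}

In each wall $F$, choose disjoint annuli containing $F\cap\mT$, one for each isotopy class of curves, and let $A_F$ be their union. If $F$ is a torus that meets $\mT$, put $A_F=F$ instead. The closures of the components of $F\setminus A_F$ are called \textit{level faces}. Those with boundary have negative Euler characteristic.

In a region $E$, take a regular neighborhood of the union of the sets $A_F\subset\partial E$ and the annulus components of $\mT\cap E$. It is fibered by circles parallel to the curves of $\mF\cap\mT$. Let $Y_E$ be its union with all complementary solid tori that miss $\partial E$. By Lemma~\ref{walllem}(2), the fibration extends to a Seifert fibration of $Y_E$, and every annulus that is a union of regular fibers is incompressible. Put $Y=\bigcup Y_E$.

The components of $E\setminus Y_E$ are copies of components of $E$ cut along incompressible annuli. So they are compression bodies, and the frontier of $Y_E$ consists of annuli and tori that are incompressible in $E$. Each component of $Y_E$ is thus a fibered compression body, that is, a solid torus or a thickened torus.

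The component of $\mT\cap E$ that is not an annulus may lie in one of the added solid tori, apart from a collar of its boundary. It then has an even number of boundary curves, by homology, so it is a double saddle. We call that solid torus a \textit{center}. Outside the centers, $\mT\cap Y$ is a union of fibers. Every component of $\mT\setminus Y$ has negative Euler characteristic, and $\partial Y$ meets $\mT$ in at most four curves in each region.

\begin{Lem}
\label{Ylem}
There is a function $f$, carried by $\mS$ and constant on each wall, with the following property. If $Y'$ is a union of $k$ components of $Y$, then $f$ has $O(q+k)$ critical points on $\partial Y'$. Moreover, $Y'$ is cut into $O(q+k)$ solid tori and thickened tori by $O(q+k)$ components of the sets $A_F$.
\end{Lem}

\begin{proof}
Call a component $K$ of $Y_E$ \textit{ordinary} if it is the product of an annulus or torus with an interval, running from $\partial_-E$ to $\partial_+E$. Call it a \textit{tip} if it is a collar of one component of some $A_F$, and \textit{special} otherwise. Non-isotopic curves in $\partial_-E$ are not homotopic in $E$, and they are not proper powers. So $K$ meets $\partial_-E$ in at most one component. In particular, a product region has no special components.

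Let $E$ be another region. It has at most $\eta(E)+1$ negative boundary components, and each incompressible torus in $E$ is parallel to one of them. So $O(\eta(E)+1)$ components $K$ are thickened tori. A special solid torus either equals $E$ or has a frontier annulus with both ends in $\partial_+E$. Apply Lemma~\ref{countlem} to all frontier annuli with both ends in $\partial_+E$, except those of tips. On its side away from $Y$, each is adjacent to a level face of negative Euler characteristic, so there is no solid torus on that side. A solid torus adjacent to just one of these annuli is not a product, as it is not a tip. So there are at most $5\eta(E)+1$ annuli.

The sum of $\eta(E)$ over all regions is at most $2q$. A non-product region with $\eta(E)=0$ is a solid torus, joined by products to a negative boundary component of a region with $\eta>0$. Hence there are $O(q)$ special components in all, and they contain $O(q)$ components of the sets $A_F$.

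Form the graph dual to the walls in $Y'$. Ordinary components have valence two and tips have valence one, so there are $O(q+k)$ tips. Cutting $Y'$ where it leaves a special component or a tip gives the required subdivision. To define $f$, apply Lemma~\ref{hierlem} to the frontier of $Y_E$ in each region $E$, reversing the sign in the upper regions. There are no critical points on the frontiers of ordinary components.
\end{proof}

We fix this function $f$ from now on.

\section{Troughs}
\label{troughsect}

An annulus in $Y$ is \textit{vertical} if it is a union of regular fibers, is transverse to $\mT$ and misses the centers. It is cut by $\mT$ into smaller annuli. One of these is a \textit{trough} if both its ends lie on $\mT$ and it is on the lower side of $\mT$ at both ends. So if we record the crossings with $\mT$ as a sequence of upward and downward steps, a trough is a downward step followed by an upward one. Passing to a subsequence cannot increase the number of troughs.

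\begin{Lem}
\label{hlem}
Let $\mW$ be a decomposition whose faces are level faces of walls that are not thick, and vertical annuli. There is a tame function $h$, carried by $\mT$, with $O(1+|\chi(\Phi)|)$ critical points on each level face $\Phi$. On a vertical face with $a$ troughs, it has $O(a+1)$ critical points, of which at most $a+O(1)$ are minima.

Suppose the vertical faces lie in a fibered submanifold $Y'\subset Y$, each component of which meets $\mT$. Then $\mT$ cuts every piece disjoint from the interior of $Y'$ into compression bodies.
\end{Lem}

\begin{proof}
For the first statement we may take $Y'=Y$. The vertical faces project to a graph in the base of $Y'$, whose vertices are the junctions. Add auxiliary arcs, with interiors disjoint from the graph and from the image of $\mT$, until the graph contains a forest that includes every vertex and in which each tree meets the image of $\mT$ only at its root. A regular neighborhood of the union of $\mT$ and the preimage of the forest is again a collar of $\mT$. Define $h$ there to be a collar coordinate, constant along the fibers near the forest and monotone along its edges.

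Outside this collar, the faces become disjoint surfaces properly embedded in copies of the compression bodies of $\mT$. They are incompressible by Lemma~\ref{walllem}(2) and (4), and none is a disk. Apply Lemma~\ref{hierlem}, reversing the sign in the upper compression bodies. Apart from its two end portions, a vertical face gets one minimum in each trough and no others. Its maxima alternate with the troughs.

The auxiliary annuli lie in $Y'$. So the parts into which $\mT$ cuts a piece outside $Y'$ are homeomorphic to components of these compression bodies cut along incompressible surfaces.
\end{proof}

Fix once and for all a fiber on each component of $\partial Y$, and a \textit{marked} fiber of $\mT\cap Y$ in each component of $Y$. Let $J$ be a set of $m\geq1$ levels, and let $Y_J$ be the union of the components of $Y$ that meet them. Each level contains $O(q)$ components of the sets $A_F$. So by Lemma~\ref{Ylem}, the numbers of components, boundary tori and exceptional fibers of $Y_J$, and the first Betti number of its base, are all $O(mq)$. The levels in $J$ and the fixed fibers cut $\partial Y_J$ into $O(mq)$ annuli, called \textit{sides}.

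A \textit{pocket} is a solid torus in $Y$, containing no center and no marked fiber, across which an annulus of $\mT\cap Y$ is parallel into a side. Push each side just across its maximal pockets, and call the resulting submanifold $Y'_J\subset Y_J$. The curves that remain on the sides are original ones. So every component of $\mT\setminus Y'_J$ with boundary still has negative Euler characteristic.

\begin{Lem}
\label{troughlem}
The sides of $Y'_J$ have at most $4p+O(mq)$ troughs.
\end{Lem}

\begin{proof}
We count the troughs of the closed surface $\partial Y'_J$. Call a trough \textit{trivial} if it cobounds a solid torus $X$ with an annulus $A\subset\mT$, inside its compression body. The annulus $A$ contains no essential subsurface of negative Euler characteristic. So it lies in $Y'_J$ and its interior misses $\partial Y'_J$. Since $A$ was not pushed out, one of the following holds:
\begin{itemize}
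\item the trough contains a junction between sides;
\item $A$ contains a marked fiber;
\item $X$ contains an exceptional fiber or a whole component of $\partial Y'_J$.
\end{itemize}
Distinct trivial troughs give solid tori with disjoint interiors, so there are $O(mq)$ of them.

A trough in an upper compression body has both ends in the negative boundary. So it is boundary parallel, and hence trivial. To the troughs in a lower compression body $H$ we apply Lemma~\ref{countlem}. On its side away from $Y'_J$, each trough is adjacent to a subsurface of $\mT$ of negative Euler characteristic, so there is no solid torus on that side. Thus $H$ contains at most $4\eta(H)+t$ troughs, where $t$ is the number of trivial ones. Now sum over $H$.
\end{proof}

\begin{Lem}
\label{bandlem}
Let $Y'\subset Y$ be a fibered submanifold whose boundary is divided into vertical annuli, again called sides. Suppose the numbers of sides, components and exceptional fibers, and the first Betti number of the base, are at most $k$. Then $Y'$ has a decomposition of complexity $O(k)$, by vertical annuli, into solid tori and thickened tori. These include:
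\begin{enumerate}
\item a \emph{collar} of each side, whose inner boundary has no more troughs than that side;
\item \emph{bands}, each meeting the inner boundaries of the collars in two annuli, its \emph{ends}.
\end{enumerate}
Apart from the sides and the ends of bands, the faces have $O(k)$ troughs in total.
\end{Lem}

\begin{proof}
We work in the base. The annuli and tori of $\mT\cap Y'$ project to a 1-manifold $\Lambda$. Every other component contains a double saddle. It lies over the base of a center with at most four arcs attached, and we call this set a \textit{star}. Thin surfaces have no double saddles. So each component of the complement of $\Lambda$ lies under a single block and contains at most one star.

For each side, cut off a disk containing all arcs of $\Lambda$ parallel into that side, using an arc that follows the side and the outermost of those arcs. This gives the collars. The crossings of an inner boundary form a subsequence of those of the side.

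The remaining arcs of $\Lambda$ are essential relative to the junctions, and its closed curves come from incompressible tori. So they fall into $O(k)$ parallel classes. For each class, take a thin neighborhood of the region between its outermost members. This is a rectangle, giving a band, or an annulus, giving a thickened torus. Its frontier, apart from the ends of a band, misses $\mT$.

What is left has $O(k)$ components and misses $\Lambda$, so it contains $O(k)$ stars. Cut it along the frontiers of their regular neighborhoods and across their arms. Then use $O(k)$ further arcs, missing $\mT$, to obtain embedded disks with at most one cone point each.
\end{proof}

\section{A linear bound}
\label{linsect}

\begin{Prop}
\label{linprop}
Two splittings of $N$ of genera $p$ and $q$ have a common stabilization of genus $O(p+q)$.
\end{Prop}

\begin{proof}
The bound is additive, so by Section~\ref{morsesect} we may adopt the assumptions of Section~\ref{wallsect}. Write $\approx$ for $\sim_{O(p+q)}$.

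Take the union of $M_i$ with the components of $Y$ that meet it. Its frontier consists of the level faces of level $i$ and those sides for $J=\{i\}$ that lie outside $M_i$. Push these sides across their pockets. Call the result $U_i$, and let $f_i$ be the result of carrying $f$ along by this isotopy. The frontier of $U_i$ has complexity $O(q)$ and, by Lemma~\ref{troughlem}, it has $O(p+q)$ troughs.

Call $h$ \textit{suitable} for $i$ if it is carried by $\mT$ and has $O(p+q)$ critical points on this frontier. Then $[f_i,h]_{U_i}$ has genus $O(p+q)$, by Lemmas~\ref{gluelem} and~\ref{Ylem}. Since $U_0=\emptyset$ and $U_n=N$, it suffices to prove two claims.

\medskip\noindent
\textit{Claim 1. If $h$ and $h'$ are suitable for $i$, then $[f_i,h]_{U_i}\approx[f_i,h']_{U_i}$.}

We may assume that $h$ and $h'$ agree near $\mT$. Replace $h$ by $h'$ in one compression body $H$ of $\mT$ at a time. The glued function changes only in a neighborhood of $H\setminus U_i$. Each component of $U_i\cap Y$ contains a marked fiber, so by Lemma~\ref{hlem} this neighborhood is a union of compression bodies.

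Its frontier can be made of copies of $\partial H\setminus U_i$ and of $H\cap\partial U_i$, on whose components the glued function is constant, joined by annuli that cross the collar of $\partial U_i$. The bounded components of $\partial H\setminus U_i$ have negative Euler characteristic, so there are $O(p)$ such annuli. Thus the function has $O(p+q)$ critical points on the frontier. Apply Lemma~\ref{replem} to the components in turn. By~(\ref{etaeq}), all the intermediate functions have genus $O(p+q)$.

\medskip\noindent
\textit{Claim 2. Some $h$ is suitable for $i$ and $i+1$, with $[f_i,h]_{U_i}\approx[f_{i+1},h]_{U_{i+1}}$.}

Let $E$ be the region or pair of regions added to $M_i$. On a component of $Y$ that meets $M_i$, every pocket removed from $U_{i+1}$ is also removed from $U_i$. So $U_i\subset U_{i+1}$. The closure $P$ of the difference is the union of $E\setminus Y$ and a fibered part $P_Y$. The latter consists of the components of $Y$ first met at this step, and the $O(q)$ maximal pockets for $i$ that meet $\partial Y\cap E$, in both cases less the pockets for $i+1$.

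The boundary of $P_Y$ lies in the two frontiers and in $\partial Y\cap E$, which meets $\mT$ in at most eight curves. So it has $O(p+q)$ troughs. Subdivide $P_Y$ by Lemma~\ref{bandlem}. Apply Lemma~\ref{hlem} to this subdivision together with the two frontiers. The resulting function $h$ has size $O(p+q)$.

The pair $U_i\subset U_{i+1}$ is obtained from the pair before the pushes by deleting thin collars of $O(q)$ annuli of $\partial Y$ from the smaller set, and then applying an isotopy that preserves fibers. So, up to $\approx$, we may take $f_i=f_{i+1}$. By Lemma~\ref{Ylem}, this function is tame of size $O(q)$ for a second subdivision of $P_Y$ into fibered solid tori and thickened tori. The two subdivisions are $O(q)$-related by Lemma~\ref{fliplem}.

If $E$ is a single region, $E\setminus Y$ is already a union of compression bodies. Suppose $E$ is a pair of regions. For $f$ we cut $E\setminus Y$ along the thick wall, on which $f$ is constant. For $h$ we cut it along $\mT$, on which $h$ is locally constant. Both give compression bodies, the second by Lemma~\ref{hlem}. Outside $Y$ the two surfaces are disjoint, and cutting along both gives compression bodies by Lemma~\ref{walllem}(5).

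Thus $f_i$ and $h$ are tame of size $O(p+q)$ for $O(q)$-related decompositions of $P$ into compression bodies. We regard these as decompositions of a regular neighborhood of $P$, by shrinking them slightly and adding collars of the boundary as extra pieces. Now convert the components of $P$ one at a time. Lemma~\ref{tamelem} supplies the hypothesis of Lemma~\ref{replem}, with $k=O(p+q)$. This proves the claim.
\end{proof}

\section{The main theorem}
\label{mainsect}

We first choose the order of conversion. For a set $V$ of vertices of a directed graph with vertex weights $\eta_v$, let $\Psi(V)$ be the number of edges leaving $V$ minus the total weight of $V$. Multiple edges are allowed.

\begin{Lem}
\label{orderlem}
Given $\eps>0$ and $B>0$, the following holds for all sufficiently small $\delta>0$ and all $p>0$. Suppose a directed graph has at most $(2+B\delta)p$ edges and at most $B/\delta$ vertices, each of degree at most $B\delta p$. Suppose the weights satisfy $\eta_v\geq-B\delta p$ and $(1-B\delta)p\leq\sum\eta_v\leq p$. Then the vertices can be ordered so that $\Psi(V)\leq(\frac18+\eps)p$ for every initial segment $V$.
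\end{Lem}

\begin{proof}
In this proof the implied constants depend on $B$. Let $b_v$ be $|\eta_v|$ plus the degree of $v$. Adding $v$ to a set changes $\Psi$ by at most $b_v$, and $\sum b_v=O(p)$. Put first the vertices with $\eta_v>\sqrt\delta\,p$. There are $O(1/\sqrt\delta)$ of them, so their total degree is $O(\sqrt\delta\,p)$, and this bounds $\Psi$ while they are being added. The other vertices satisfy $\sum b_v^2=O(\sqrt\delta\,p^2)$.

Give each of the other vertices an independent uniform time in $[0,1]$, and order them by time. Let $V_\theta$ be the initial segment reached at time $\theta$. An edge between two of these vertices leaves $V_\theta$ with probability $\theta(1-\theta)$. So the expectation of $\Psi(V_\theta)$ is at most
\[
2\theta(1-\theta)p-\theta p+O(\sqrt\delta\,p)\leq\tfrac18p+O(\sqrt\delta\,p).
\]
Fix an integer $K$ and divide $[0,1]$ into $K$ equal intervals. The sum of $b_v$ over the vertices whose times lie in a given interval has expectation $O(p/K)$. This sum and each $\Psi(V_\theta)$ have variance at most $\sum b_v^2$, by the Efron--Stein inequality.

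By Chebyshev's inequality, with probability $1-O(K^3\sqrt\delta)$ all these sums, and all the values $\Psi(V_{j/K})$, are within $p/K$ of their expectations. Then every initial segment has $\Psi\leq\frac18p+O(p/K+\sqrt\delta\,p)$. Take $K$ large and then $\delta$ small.
\end{proof}

\begin{Prop}
\label{mainprop}
For every $\eps>0$ there is a constant $C_\eps$ such that two splittings of genera $p$ and $q$ of a closed manifold $M$ have a common stabilization of genus at most $(\frac98+\eps)p+C_\eps q$.
\end{Prop}

\begin{proof}
The bound is additive under connected sum, so we may adopt the assumptions of Section~\ref{wallsect}. Let $\delta>0$ be small in terms of $\eps$. If $q>\delta^2p$ then Proposition~\ref{linprop} gives the bound $O(q/\delta^2)$. So assume that $q\leq\delta^2p$.

\medskip\noindent
\textit{Choosing the levels.}
Let $J$ be a set of $m$ levels, including $0$ and $n$. Consecutive members $j<k$ bound a \textit{slab} $M_k\setminus M_j$. Let $Z$ be the part of this slab outside $Y_J$, enlarged by pushing its sides across their pockets. These sides and pockets depend only on $j$ and $k$. The sets $Z$ and $Y'_J$ cover $M$. For a slab, or a set $Z$, put
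\[
e(X)=\tfrac12\big(\chi(X\cap\mT_{\mathrm{thin}})-\chi(X\cap\mT_{\mathrm{thick}})\big).
\]
The values of $e$ on the slabs add up to $p-1$. Each double saddle contributes $1$ and pockets contain none, so $e(Z)\leq e(M_k\setminus M_j)$.

Let $h$ be given by Lemma~\ref{hlem} for any decomposition containing $\partial Z$. For a lower compression body $H$, Morse theory on $X=H\cap Z$ shows that $\eta_h(X)$ differs from $-\chi(X,X\cap\partial_-H)$ by at most the number of critical points on $H\cap\partial Z$. Using $2\chi(X)=\chi(\partial X)$ and summing over $H$, we get
\begin{equation}
\label{eeq}
\eta_h(Z)=e(Z)+O\big(c(h,\partial Z)+q\big).
\end{equation}

Let $w(j,k)$ be the number of troughs on the sides of $Z$, plus $|e(M_k\setminus M_j)|$. By~(\ref{etaeq}) and~(\ref{eeq}), the value of $e$ on a slab is at least $-O(c(h,\partial Z)+q)$. So Lemmas~\ref{hlem} and~\ref{troughlem} show that the sum of $w$ over all slabs is $O(p+mq)$.

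We also have $w(j,j+1)=O(1)$ and
\[
w(j,l)\leq w(j,k)+w(k,l)+O(q).
\]
Indeed, when level $k$ is dropped, sides are discarded or are joined along $O(q)$ junctions, and pockets of the surviving sides remain pockets.

Now choose $J$ minimal subject to $w\leq\delta p$ on every slab. Then the values of $w$ on two adjacent slabs add up to at least $\delta p-O(q)\geq\frac12\delta p$. Hence $m\delta p=O(p+mq)$. Since $q\leq\delta^2p$, this gives
\[
m=O(1/\delta),\qquad mq=O(\delta p).
\]

\medskip\noindent
\textit{The decomposition.}
Subdivide $Y'_J$ by Lemma~\ref{bandlem}. Together with the components of the sets $Z$, this gives a decomposition of $M$ of complexity $O(\delta p)$. Let $h$ be the function that Lemma~\ref{hlem} provides for it.

Each $Z$ is isotopic to a slab minus $Y_J$. By Lemmas~\ref{gluelem} and~\ref{Ylem}, the function $f$ therefore shows that the pieces have total Heegaard genus $O(mq)$. So Lemma~\ref{tamelem} gives a tame function $\rho$ of size $O(\delta p)$. By Proposition~\ref{linprop}, $\rho\sim_{O(\delta p)}f$. It remains to join $h$ to $\rho$.

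Sort the pieces into \textit{groups}, one for each slab. The group of a slab contains the components of its set $Z$ and the collars of its sides. Each band joins the group of the collar at its end with more troughs, ties being broken arbitrarily. The remaining pieces join the first group. Then $h$ has $O(\delta p)$ critical points on the faces of the pieces in any one group.

By Lemmas~\ref{troughlem} and~\ref{bandlem}, the ends of the bands have at most $4p+O(\delta p)$ troughs. At least half of these lie on faces interior to a group. So $h$ has at most $2p+O(\delta p)$ minima on faces that separate different groups.

Form a directed graph with a vertex for each group and an edge for each of these minima, pointing to the side on which $h$ decreases. Weight each group by the value of $\eta_h$ on its union. The weights add up to $p-1$, and each is at least $-O(\delta p)$ by~(\ref{etaeq}). So Lemma~\ref{orderlem} applies, with $B$ an absolute constant and with $\eps/2$ in place of $\eps$.

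\medskip\noindent
\textit{The conversion.}
Convert the groups in the resulting order, one piece at a time. If $U$ is the union of an initial segment $V$ of the groups, then $\mu_h(U)$ is the number of edges leaving $V$, up to $O(\delta p)$. So Lemma~\ref{gluelem} gives
\[
\gen[\rho,h]_U\leq p+\Psi(V)+O(\delta p)\leq\left(\tfrac98+\tfrac\eps2\right)p+O(\delta p).
\]
Adding part of the next group to $U$ increases $\mu_h(U)$ by $O(\delta p)$ at most. By~(\ref{etaeq}), it decreases $\eta_h(U)$ by $O(\delta p)$ at most. So the same bound holds after every piece.

Each conversion passes through a genus at most $O(\delta p)$ above this bound. For the pieces in $Y'_J$, which are compression bodies, this is the second statement of Lemma~\ref{replem}. On a component of a set $Z$, we have $\eta_h=O(\delta p)$, by~(\ref{etaeq}), (\ref{eeq}) and the bound $w\leq\delta p$. So the two splittings of its neighborhood that appear in Lemma~\ref{replem} have genus $O(\delta p)$. Proposition~\ref{linprop} then lets us take $k=O(\delta p)$ in that lemma.

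Thus $h\sim_l f$ with $l=(\frac98+\frac\eps2)p+O(\delta p)$, which is at most $(\frac98+\eps)p$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Fix a splitting of genus $g(M)$. By Proposition~\ref{mainprop}, it has a common stabilization of genus at most $(\frac98+\eps)p+C_\eps g(M)$ with each of the two given splittings. The larger of these two stabilizations is a stabilization of the smaller, and hence of both given splittings.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bach} D.~Bachman, \emph{Stabilizing and destabilizing Heegaard splittings of sufficiently complicated 3-manifolds}, Math. Ann. \textbf{355} (2013), 697--728.

\bibitem{bo} F.~Bonahon and J.-P.~Otal, \emph{Scindements de Heegaard des espaces lenticulaires}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983), 451--466.

\bibitem{cg} A.~Casson and C.~Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. \textbf{27} (1987), 275--283.

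\bibitem{dt} R.~Derby-Talbot, \emph{Stabilizations of Heegaard splittings of graph manifolds}, arXiv:math/0604116.

\bibitem{htt} J.~Hass, A.~Thompson and W.~Thurston, \emph{Stabilization of Heegaard splittings}, Geom. Topol. \textbf{13} (2009), 2029--2050.

\bibitem{hatcher} A.~Hatcher, \emph{On triangulations of surfaces}, Topology Appl. \textbf{40} (1991), 189--194.

\bibitem{stable} J.~Johnson, \emph{Stable functions and common stabilizations of Heegaard splittings}, Trans. Amer. Math. Soc. \textbf{361} (2009), 3747--3765.

\bibitem{lower} J.~Johnson, \emph{Bounding the stable genera of Heegaard splittings from below}, J. Topol. \textbf{3} (2010), 668--690.

\bibitem{upper} J.~Johnson, \emph{An upper bound on common stabilizations of Heegaard splittings}, arXiv:1107.2127.

\bibitem{reid} K.~Reidemeister, \emph{Zur dreidimensionalen Topologie}, Abh. Math. Sem. Univ. Hamburg \textbf{9} (1933), 189--194.

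\bibitem{rs} H.~Rubinstein and M.~Scharlemann, \emph{Comparing Heegaard splittings of non-Haken 3-manifolds}, Topology \textbf{35} (1996), 1005--1026.

\bibitem{notes} T.~Saito, M.~Scharlemann and J.~Schultens, \emph{Lecture notes on generalized Heegaard splittings}, arXiv:math/0504167.

\bibitem{local} M.~Scharlemann, \emph{Local detection of strongly irreducible Heegaard splittings}, Topology Appl. \textbf{90} (1998), 135--147.

\bibitem{haken} M.~Scharlemann, \emph{A strong Haken's theorem}, arXiv:2003.08523.

\bibitem{jsj} M.~Scharlemann and J.~Schultens, \emph{Comparing Heegaard and JSJ structures of orientable 3-manifolds}, Trans. Amer. Math. Soc. \textbf{353} (2001), 557--584.

\bibitem{product} M.~Scharlemann and A.~Thompson, \emph{Heegaard splittings of $(\text{surface})\times I$ are standard}, Math. Ann. \textbf{295} (1993), 549--564.

\bibitem{thin} M.~Scharlemann and A.~Thompson, \emph{Thin position for 3-manifolds}, Contemp. Math. \textbf{164} (1994), 231--238.

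\bibitem{formula} J.~Schultens, \emph{Heegaard genus formula for Haken manifolds}, Geom. Dedicata \textbf{119} (2006), 49--68.

\bibitem{sing} J.~Singer, \emph{Three-dimensional manifolds and their Heegaard diagrams}, Trans. Amer. Math. Soc. \textbf{35} (1933), 88--111.

\bibitem{takao1} K.~Takao, \emph{A refinement of Johnson's bounding for the stable genera of Heegaard splittings}, Osaka J. Math. \textbf{48} (2011), 251--268.

\bibitem{takao2} K.~Takao, \emph{Heegaard splittings and singularities of the product map of Morse functions}, arXiv:1205.1206.

\bibitem{wald} F.~Waldhausen, \emph{Heegaard-Zerlegungen der 3-Sph\"are}, Topology \textbf{7} (1968), 195--203.

\end{thebibliography}

\end{document}
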